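\documentclass{jltp}
\usepackage{amsmath,amssymb}

\title{Beyond the Zurek-Kibble Bounds: Fluxon Trapping in Slowly Cooled Annular Josephson Tunnel Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\runninghead{}{Fluxon trapping in slowly cooled annular JTJs}

\begin{document}
\maketitle

\begin{abstract}
Causality arguments predict that the probability of trapping a fluxon in an annular Josephson tunnel junction falls as a power of the quench time $\tau_Q$. We determine its slow-quench behaviour rigorously from the nonlinear stochastic Ginzburg-Landau equations, at fixed noise and fixed circumference. Its logarithm is an explicit negative multiple of $(\ln\tau_Q)^{2/3}$, with an error $O(\sqrt{\ln\tau_Q})$. The decay is therefore slower than every power. The result covers each fluxon number, for both symmetric and non-symmetric junctions.

PACS numbers: 11.27.+d, 05.70.Fh, 74.40.+k, 74.50.+r
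\end{abstract}

\section{INTRODUCTION}

Topological defects record how a system passed through a phase transition. Kibble\cite{kibble} used this idea for the early universe, and Zurek\cite{zurek} turned it into a laboratory prediction, in which the distance between defects grows as a power of the quench time $\tau_Q$.

Monaco, Rivers and Kavoussanaki\cite{MRK} (MRK) applied the argument to an annular Josephson tunnel junction (JTJ), whose defects are fluxons. They obtained a fluxon separation $\bar\lambda_J\propto\tau_Q^{\sigma}$, with $\sigma=1/4$ for identical electrodes and $\sigma=1/7$ for electrodes with different critical temperatures. Any given ring, of circumference $C$, is shorter than $\bar\lambda_J$ once the quench is slow enough. The natural observable is then the probability of trapping one fluxon, usually estimated as
\begin{equation}
P_1\simeq C/\bar\lambda_J\propto\tau_Q^{-\sigma}.\label{ZK}
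\end{equation}

The correct law in this regime has remained unsettled. Experiments first suggested\cite{MMR} $\sigma\simeq1/4$ and later\cite{M06} $\sigma\simeq1/2$, which was attributed to the proximity effect. Zurek\cite{zurek13} argued for a doubled exponent in small loops. Weir {\it et al.}\cite{weir} obtained $\ln P_1\propto-\sqrt{\tau_Q}/C^2$ for a single ring in a Gaussian approximation. Exponential suppression has also been found under a weak symmetry-breaking field,\cite{liu} which is what an ordered electrode exerts on its partner. The nonlinear equations have been simulated for one loop\cite{berger} and for two coupled condensate rings.\cite{su}

In this paper we solve the slow-quench problem for the overdamped Ginzburg-Landau model of the junction, without linearising it and without taking the noise to be weak. We find that the probability of net fluxon number $N$ obeys
\begin{equation}
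\ln P_N=-I_N\Big(\frac{3\ln\tau}{2\sqrt2}\Big)^{2/3}+O(\sqrt{\ln\tau}),\label{main}
\end{equation}
where $\tau\propto\tau_Q$ and $I_N$ is given in closed form. Thus (\ref{ZK}) holds as a lower bound, but it is not saturated for any $\sigma>0$. Exponential suppression also fails as $\tau_Q\to\infty$.

The mechanism is the freezing of thermally activated phase slips, and this idea is not new. Zurek\cite{zurek} discussed activation in loops. The closest work is that of Kirtley, Tsuei and Tafuri,\cite{kirtley} who fitted data on thin-film rings with a phenomenological freezing model. Related arguments exist for rings of condensates\cite{DTZ} and for slowly cooled disordered systems.\cite{HF} Winding numbers of XY chains have been treated rigorously at constant temperature.\cite{XY} What we add is the law (\ref{main}) and its proof from the field equations, with no rate equation assumed.

The proof adapts the energy-landscape method of Holley, Kusuoka and Stroock\cite{HKS} to a field. It also uses the escorted work identity of Vaikuntanathan and Jarzynski,\cite{VJ} with a Girsanov comparison of the kind used for annealed sampling.\cite{GTC} Section 2 states the result and Sections 3 and 4 prove it. Sections 5 and 6 evaluate $I_N$, and Section 7 discusses experiments.

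\section{QUENCHED ANNULAR JUNCTIONS}

\subsection{A single electrode}

Let $\epsilon=1-T/T_c$ increase at the rate $1/\tau_Q$. A narrow ring has coherence length $\xi_0\epsilon^{-1/2}$ and relaxation time $\tau_0/\epsilon$. Its winding number changes only when the order parameter vanishes somewhere. This costs the Langer-Ambegaokar barrier,\cite{LA} which we write as
\[
\Delta F=B\,(\epsilon/\epsilon_G)^{3/2}k_BT_c,\qquad B=2\sqrt2/3 .
\]
This equation defines the width $\epsilon_G$ of the fluctuation region. We measure energy in units of $k_BT_c$, length in units of $\xi_0\epsilon_G^{-1/2}$ and time in units of $\tau_0/\epsilon_G$. The quench time becomes
\[
\tau=\epsilon_G^2\,\tau_Q/\tau_0 .
\]

At Zurek's causal time $\sqrt{\tau_0\tau_Q}$ the barrier is $B\tau^{-3/4}$. For $\tau\ll1$ it protects the winding number formed at that time, and we do not dispute the causal or Gaussian estimates there. Our subject is $\tau\gg1$.

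\subsection{The coupled electrodes}

Let $\psi=(\psi_1,\dots,\psi_m)$, with $m=1$ or $2$, be complex fields on a ring of circumference $C$. We use the real $L^2$ inner product, with norm $\|\cdot\|$, and put $\|\psi\|_1^2=\|\psi'\|^2+\|\psi\|^2$. The free energy is
\begin{align}
F_a(\psi)&=\tfrac12\|\psi\|_1^2+\Phi_a(\psi),\nonumber\\
\Phi_a(\psi)&=\int_0^C\Big[\tfrac14\sum_j(|\psi_j|^2-a)^2+U(\psi)\Big]dx .\label{F}
\end{align}
Here $a=1+t/\tau$, the $1$ cancelling the mass term in $\|\psi\|_1^2$. The dynamics is
\begin{equation}
d\psi=-\nabla F_a(\psi)\,dt+\sqrt2\,d\beta ,\label{TDGL}
\end{equation}
where $\dot\beta$ is space-time white noise. The quench starts in equilibrium at a fixed $a_0\le0$ and continues indefinitely. We often label times by the value of $a$.

The barrier equals $\ln\tau$ when $a$ is close to
\begin{equation}
A=(B^{-1}\ln\tau)^{2/3},
\end{equation}
which is our large parameter. To treat all cases together we take
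\[
U(\psi)=\tfrac12|L\psi-\sqrt A\,b|^2
\]
for a matrix $L$ and a vector $b$. The main case has $m=2$, $b=0$ and
\begin{equation}
U=\tfrac g2|\psi_1-\psi_2|^2+\tfrac\delta2|\psi_1|^2 .\label{U}
\end{equation}
Here $g$ is the Josephson coupling and $\delta\ge0$ measures the difference between the critical temperatures. The vector $b$ is needed only in Section 6.

When no $\psi_j$ vanishes, let ${\bf n}\in\mathbb Z^m$ list their winding numbers. The net fluxon number of two electrodes is $N=n_1-n_2$. Define
\begin{equation}
e({\bf n})=\min_\phi\frac12\int_0^C\big(|\phi'|^2+|Le^{i\phi}-b|^2\big)dx,\qquad I({\bf n})=e({\bf n})-e({\bf 0}).\label{I}
\end{equation}
The minimum is over phases with $\phi_j(C)-\phi_j(0)=2\pi n_j$, and $e^{i\phi}$ is taken componentwise. A constant phase attains $e({\bf 0})$, so $I({\bf n})\ge2\pi^2|{\bf n}|^2/C$.

\medskip\noindent{\bf Theorem.} {\it Fix $C$, $L$, $a_0$ and a bound on $|b|$. There is a constant $\omega$ such that the following hold as $\tau\to\infty$, with $a_\pm=A\pm\omega A^{3/4}$.
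\begin{enumerate}
\item For $a\le a_-$, the law of $\psi$ is within $e^{-A^{5/4}}$ of equilibrium in total variation.
\item For each fixed $M$, except with probability $O(e^{-MA})$, we have $|\psi_j(x)|\ge1$ for all $j$, all $x$ and all $a\ge a_+$.
\item For each fixed nonempty $S\subset\mathbb Z^m$, the probability that ${\bf n}$ is eventually constant, with a value in $S$, equals
\begin{equation}
\exp\big[-A\min_SI+O(A^{3/4})\big].\label{law}
\end{equation}
\end{enumerate}}

For the proof we stop the quench at an arbitrary $a_{\rm end}\ge a_+$. We keep only wavenumbers $|k|\le K$, where $K\ge a_{\rm end}^3$, and write $\Pi$ for this projection. All calculus is then finite-dimensional. Both restrictions are removed at the end of Section 4.

The letter $c$ denotes positive constants that do not depend on $\tau$, $a$, $a_{\rm end}$ or $K$. They may depend on any fixed quantity already chosen. We always take $A$ sufficiently large.

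\section{THE JUNCTION IN EQUILIBRIUM}

Let $\gamma$ be the Gaussian probability measure proportional to $e^{-\|\psi\|_1^2/2}d\psi$. Put
\[
\nu_a=e^{-\Phi_a}\gamma,\qquad Z_a=\nu_a(1)\le1,\qquad \mu_a=\nu_a/Z_a ,
\]
so that $\mu_a$ is the equilibrium law. We also write $s=\max(a,A)$, $\bar a=\max(a,0)$ and $\psi_{\min}=\min_{j,x}|\psi_j(x)|$. The Cauchy-Schwarz inequality gives
\begin{equation}
\|h\|^2\le c\big(s+\sqrt{\Phi_a(h)}\big).\label{L2}
\end{equation}

\subsection{The phase-slip barrier}

We first show that the Langer-Ambegaokar energy is necessary for a phase slip, and that it suffices to unwind {\it any} configuration of moderate energy. Let
\[
\Theta(y)=\tfrac{\sqrt2}{3}(1-y)^2(2+y),
\]
so that $\Theta(0)=B$ and $|\Theta'(y)|=\sqrt2|1-y^2|$. Let $h_*$ be the constant field with all components equal to $\sqrt{\bar a}$.

\medskip\noindent{\bf Lemma 1.} {\it (a) For $a>0$, $h\in H^1$ and all $j,x$,
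\[
a^{3/2}\,\Theta\big(|h_j(x)|/\sqrt a\big)\le\big(1+4/(C\sqrt a)\big)F_a(h).
\]
(b) Fix $\Lambda$. If $F_a(h)\le\Lambda s^2$, there is a path from $h$ to $h_*$, continuous in the supremum norm, along which $F_a\le F_a(h)+B\bar a^{3/2}+cs$.}

\medskip\noindent{\it Proof.} (a) Put $r=|h_j|=\sqrt a\,y$. At some point $x_1$ we have $\Theta(y)\le(1-y^2)^2\le4F_a(h)/(Ca^2)$. Integrate
\[
\tfrac12r'^2+\tfrac14(r^2-a)^2\ge|r'|\,|r^2-a|/\sqrt2
\]
along both arcs from $x$ to $x_1$. This gives $F_a(h)\ge a^{3/2}[\Theta(y(x))-\Theta(y(x_1))]$, as required.

(b) Let ${\cal G}(u)=\int[\frac12|u'|^2+\frac14(|u|^2-a)^2]$. By Cauchy-Schwarz, $F_a-\sum_j{\cal G}(h_j)$ lies in $[0,cs]$ as long as $\sum_j{\cal G}(h_j)=O(s^2)$. We move the components one after another. It is therefore enough to take one component $u$ to $\sqrt{\bar a}$, a minimiser of ${\cal G}$, while keeping ${\cal G}\le{\cal G}(u)+B\bar a^{3/2}$.

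For $a\le0$, scale $u$ to zero. For $a>0$, write $u=re^{i\phi}$ and make four moves.

First replace $r$ by $\min(r,l)$, with $l$ decreasing to $\sqrt a$. This does not increase ${\cal G}$.

Second, if there is no zero, create one. The profile $k(x)=\sqrt a\tanh(\sqrt{a/2}\,|x|)$, $|x|\le C/2$, has ${\cal G}(k)\le Ba^{3/2}$. Replace $r$ by $\min(r,k_l)$, where $k_l=\max(k,l)$ and $l$ decreases from $\sqrt a$ to $0$. The term $r^2\phi'^2$ does not increase. The rest of the energy density is, almost everywhere, that of $r$ or that of $k_l$. The increase is thus at most ${\cal G}(k_l)\le{\cal G}(k)$.

Third, on each interval between zeros choose a continuous phase $\phi$ and replace it by $l\phi$, with $l$ decreasing from $1$ to $0$. This does not increase ${\cal G}$. It is continuous in the supremum norm because $\phi$ is bounded on each compact set $\{r\ge\varepsilon\}$.

Finally, interpolate linearly from $r$ to $\sqrt a$. Neither term of ${\cal G}$ increases. $\square$

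\subsection{Coarse-graining the thermal field}

Thermal fields are rough, so Lemma 1 cannot be applied to them directly. We group them into cells. Let ${\cal B}(h,\rho)$ be the closed ball in the supremum norm. We use five standard facts, all uniform in $K$.

\begin{itemize}
\item[(G1)] Small balls:\cite{LS} $\gamma({\cal B}(0,\rho))\ge e^{-c/\rho^2}$ for $\rho\le1$.
\item[(G2)] Shifts:\cite{LS} $\gamma({\cal B}(h,\rho))\ge e^{-\|h\|_1^2/2}\gamma({\cal B}(0,\rho))$ if $h=\Pi h$.
\item[(G3)] Borell's inequality:\cite{LS} if $\gamma({\cal B})\ge e^{-u^2}$ and $r\ge2u\ge0$, the complement of ${\cal B}+\{\|h\|_1\le r\}$ has measure at most $e^{-(r-2u)^2/2}$.
\item[(G4)] Metric entropy:\cite{BS} for $r\ge\rho$, a subset of $\{\|h\|_1\le r\}$ that is $\rho$-separated in the supremum norm has at most $e^{cr/\rho}$ points.
\item[(G5)] The Brascamp-Lieb inequality:\cite{BL} when $\gamma$ is conditioned on a convex set, the variance of a function $p$ is at most the mean of $\|\nabla p\|^2$.
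\end{itemize}

Fix $\Lambda$, choose an energy $E$ with $s\le E\le\Lambda s^2$, and put
\[
\rho=s^{-1/4},\qquad\Delta=s^{1/4}\sqrt E .
\]
Take a maximal $\rho$-separated subset of $\{h\in H^1:F_a(h)\le E\}$. The {\it cells} $Q$ are the balls of radius $2\rho$ about its points. We write $\hat Q$ for the concentric ball of radius $3\rho$. By (G4) there are at most $e^{c\Delta}$ cells.

\medskip\noindent{\bf Lemma 2.} {\it (a) $\Phi_a$ varies by at most $c\Delta$ on each $\hat Q$.

(b) The complement of the cells has $\nu_a$-measure at most $2e^{-E/4}$.

(c) Each cell contains a field $h_Q$ with $\nu_a(Q)\le e^{-F_a(h_Q)+c\Delta}$.

(d) If $F_a(h)\le E$, then $\nu_a({\cal B}(h,\rho))\ge e^{-F_a(h)-c\Delta}$.}

\medskip\noindent{\it Proof.} The quantity $\sqrt{\Phi_a}$ is the $L^2$ norm of a vector of quadratic polynomials in the field. Hence, by (\ref{L2}), if $\Phi_a(h)\le E$ and $\|z\|_\infty\le3\rho$,
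\begin{equation}
\big|\sqrt{\Phi_a(h+z)}-\sqrt{\Phi_a(h)}\big|\le c\rho(1+\|h\|)\le cs^{1/4}.\label{Lip}
\end{equation}
This gives (a).

By (G1) and (G3), outside a set of $\gamma$-measure $e^{-E/4}$ we can write $\psi=h+z$ with $\|h\|_1^2\le E$ and $\|z\|_\infty\le\rho$. The set $\{\Phi_a>E/4\}$ has $\nu_a$-measure at most $e^{-E/4}$. For all remaining $\psi$, (\ref{Lip}) gives $\Phi_a(h)\le E/2$. Thus $F_a(h)\le E$ and $\psi$ lies in a cell, which proves (b).

Let $h_Q$ minimise $\|h\|_1$ among the $h=\Pi h$ in $Q$. By convexity these fields lie in a half-space at $\|\cdot\|_1$-distance $\|h_Q\|_1$ from the origin. So $\gamma(Q)\le e^{-\|h_Q\|_1^2/2}$, and (c) follows from (a).

For (d), note that $\|h-\Pi h\|_\infty\le cK^{-1/2}\|h\|_1\le\rho/2$. Apply (G1) and (G2) to ${\cal B}(\Pi h,\rho/2)$, and use (\ref{Lip}) and $\rho^{-2}\le\Delta$. $\square$

\medskip
Since $F_a(h_*)\le cs$, part (d) gives
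\begin{equation}
Z_a\ge e^{-cs}.\label{Z}
\end{equation}

\subsection{Winding numbers, zeros and relaxation}

We now apply Lemma 2 at three different energies.

\medskip\noindent{\bf Lemma 3.} {\it (a) Fix $\omega$ and a nonempty $S\subset\mathbb Z^m$. For $a_-\le a\le a_+$,
\[
\nu_a({\bf n}\in S)=\exp\big[-A\big(mC/2+\min_Se\big)+O(A^{3/4})\big].
\]
The same formula with $S=\mathbb Z^m$ gives $Z_a$.

(b) For $a\ge A$ and $0\le y\le1$,
\[
\mu_a(\psi_{\min}\le y\sqrt a)\le\exp[-\Theta(y)a^{3/2}+ca].
\]

(c) Fix $\Lambda$. For $a_0\le a\le A$ and bounded smooth $p$,
\[
{\rm Var}_{\mu_a}(p)\le e^{B\bar a^{3/2}+cA^{5/4}}\mu_a(\|\nabla p\|^2)+e^{-\Lambda A^2}\sup|p|^2 .
\]}

\noindent{\it Proof.} (a) Take $E$ to be a large multiple of $A$, so that $\Delta=O(A^{3/4})$. By Lemma 1(a), $F_a(h)\le E$ implies $|h_j|=\sqrt A\,(1+O(A^{-1/4}))$ everywhere. In particular ${\bf n}$ is defined and constant on each cell. Dropping the radial gradient and the quartic term gives
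\[
F_a(h)\ge A\big(mC/2+e({\bf n})\big)-cA^{3/4}.
\]
The field $\sqrt a\,e^{i\phi}$, with $\phi$ a minimiser of (\ref{I}), attains this value up to $O(A^{3/4})$. Lemma 2(b,c) now gives the upper bound, and Lemma 2(d) the lower bound.

(b) Take $E=4Ba^{3/2}$, so that $\Delta=O(a)$. If $Q$ meets the event, some component of $h_Q$ has modulus at most $y\sqrt a+4\rho$ somewhere. Lemma 1(a) then gives $F_a(h_Q)\ge\Theta(y)a^{3/2}-ca$. Sum over the cells and use Lemma 2(b,c) and (\ref{Z}).

(c) Take $E=4(\Lambda+1)A^2$, so that $\Delta=O(A^{5/4})$. Put ${\cal D}=\nu_a(\|\nabla p\|^2)$, and let $p_Q$ be the $\nu_a$-average of $p$ over $\hat Q$. By (G5) and Lemma 2(a),
\begin{equation}
\int_{\hat Q}(p-p_Q)^2d\nu_a\le e^{c\Delta}{\cal D}.\label{local}
\end{equation}
Fix a cell $Q_*$ containing $h_*$, and let $Q$ be any cell with $F_a(h_Q)\le E/2$. The path of Lemma 1(b) from $h_Q$ stays in $\{F_a\le E\}$, so the cells cover it. There is therefore a chain of distinct cells from $Q$ to $Q_*$ in which consecutive cells $Q',Q''$ share a point $h$ of the path.

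Both $\hat Q'$ and $\hat Q''$ contain ${\cal B}(h,\rho)$. By Lemmas 1(b) and 2(c,d), this ball has measure at least $\nu_a(Q)\,e^{-B\bar a^{3/2}-c\Delta}$. Applying (\ref{local}) to both cells gives
\[
\nu_a(Q)(p_{Q'}-p_{Q''})^2\le e^{B\bar a^{3/2}+c\Delta}{\cal D}.
\]
The chain has at most $e^{c\Delta}$ links. Hence $\int_Q(p-p_{Q_*})^2d\nu_a$ obeys a bound of the same form, and so does its sum over all such $Q$.

The rest of the space has measure at most $3e^{-E/4}$, by Lemma 2(b,c). There we use $(p-p_{Q_*})^2\le4\sup|p|^2$. Dividing by $Z_a$ and using (\ref{Z}) completes the proof. $\square$

\section{THE JUNCTION DURING THE QUENCH}

\subsection{Equilibrium until $a_-$}

Let $p_t$ be the density of the law of $\psi$ with respect to $\mu_a$, so that initially $p=1$. If ${\cal L}_a$ is the generator of (\ref{TDGL}), the Fokker-Planck equation reads
\[
\partial_tp={\cal L}_ap+\frac{\mu_a(\|\psi\|^2)-\|\psi\|^2}{2\tau}\,p .
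\]
We have $\gamma(e^{\|\psi\|^2/4})\le c$. Jensen's inequality and (\ref{Z}) then give $\mu_a(\|\psi\|^2)\le cA$ for $a\le A$. The elapsed time is at most $cA\tau$, so the Feynman-Kac formula gives $p_t\le e^{cA^2}$.

Choose $\Lambda$ in Lemma 3(c) so that its last term, for $p=p_t$, is at most $e^{-A^2}$. For $a\le a_-$ the coefficient of its first term is at most
\[
\Gamma=e^{Ba_-^{3/2}+cA^{5/4}}\le\tau\,e^{-(B\omega-c)A^{5/4}},
\]
where $c$ does not depend on $\omega$. We fix $\omega\ge10$ so large that $\Gamma\le\tau e^{-3A^{5/4}}$.

The variance $v=\mu_a(p_t^2)-1$ starts at zero and satisfies
\begin{align*}
\dot v&\le-2\mu_a(\|\nabla p_t\|^2)+\frac{cA}{\tau}(1+v)\\
&\le-\frac2\Gamma\big(v-e^{-A^2}\big)+\frac{cA}{\tau}(1+v).
\end{align*}
Hence $v\le2e^{-A^2}+cA\Gamma/\tau\le e^{-2A^{5/4}}$. The total variation distance is at most $\sqrt v$, which proves part 1.

This error is smaller than $e^{-MA}$ for every fixed $M$. From now on we may therefore let $\mathbb P$ be the law of the process started at $a_-$ exactly in $\mu_{a_-}$.

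\subsection{Following the growth of the condensate}

Beyond $a_-$ we cannot rely on relaxation. Instead we add a small drift that moves the field outwards as the condensate grows. Define
\[
f(z)=\frac{z}{|z|^2+a},\qquad G=(1-a^{-2}\partial_x^2)^{-1},\qquad V(\psi)=\Pi Gf(\psi),
\]
with $f$ acting on each component. The operator $G$ is convolution with a positive kernel $G(x)$ of unit integral, and ${\rm Tr}\,G\le ca$. Since $|f|\le1/(2\sqrt a)$ and $\|(1-\Pi)Gf\|_\infty\le ca^2K^{-3/2}\|f\|$, we have $\|V\|_\infty\le ca^{-1/2}$.

Let $\tilde{\mathbb P}$ be the law obtained by adding the drift $V/\tau$ to (\ref{TDGL}). By Girsanov's theorem $d\tilde{\mathbb P}/d\mathbb P=e^Y$, where
\begin{equation}
Y=\frac1{\sqrt2\,\tau}\int\langle V,d\beta\rangle-\frac q2,\qquad
q=\frac1{2\tau}\int\|V\|^2da\le\frac c\tau\ln\frac a{a_-}.\label{Y}
\end{equation}
Define the work along a trajectory by
\[
W(a)=\int_{a_-}^aw\,da',\qquad w=\partial_aF_a+\langle V,\nabla F_a\rangle-{\rm div}\,V .
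\]
The escorted Jarzynski identity\cite{VJ} states that, for any $u\ge0$ evaluated on the field at time $a$,
\begin{equation}
\tilde{\mathbb E}\big[e^{-W}u(\psi)\big]=\mathbb E\big[e^{Y-W}u(\psi)\big]=\nu_a(u)/Z_{a_-}.\label{Jar}
\end{equation}
Indeed, the density $\varrho$ of the weighted process solves
\[
\partial_t\varrho={\rm div}(\nabla\varrho+\varrho\nabla F_a)-\tau^{-1}[{\rm div}(V\varrho)+w\varrho],
\]
and substitution shows that $e^{-F_a}$ is a solution. No mass is lost at infinity, since $V$ is bounded and $F_a$ is quartic.

The reason for this choice of $V$ is that the work is controlled by a smoothed energy $R=D+\Phi_a$, where
\[
D=\frac{a^2}2\langle\psi,(1-G)\psi\rangle=\frac{a^2}4\iint G(x-y)|\psi(x)-\psi(y)|^2dx\,dy .
\]

\medskip\noindent{\bf Lemma 4.} {\it For $a\ge a_-$,
\[
|w|\le\Big(\frac2{a+\psi_{\min}^2}+ca^{-5/4}\Big)R+c,\qquad\nu_a(e^{0.9R})\le e^{ca}.
\]}

\noindent{\it Proof.} We take the terms of $w$ in turn. Up to scale, $f$ is the horizontal part of the inverse stereographic projection. The formula for chordal distance therefore gives
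\begin{equation}
|f(z)-f(z')|\le\frac{|z-z'|}{\sqrt{(a+|z|^2)(a+|z'|^2)}}.\label{chord}
\end{equation}
The gradient term is $\langle V,-\psi''\rangle=a^2\langle f(\psi),(1-G)\psi\rangle$. Written as a double integral, it has modulus at most $2D/(a+\psi_{\min}^2)$ by (\ref{chord}).

For the quartic density $\chi(z)=\frac14(|z|^2-a)^2$, direct calculation gives
\[
\partial_a\chi+f\cdot\nabla\chi=\frac{2\chi}{a+|z|^2}.
\]
With $f(\psi)$ in place of $V$, these terms thus contribute at most $2\Phi_a/(a+\psi_{\min}^2)$.

We must bound the error of that replacement. The symbol of $1-\Pi G$ lies in $[0,1]$ and is at most twice that of $1-G$. By (\ref{chord}),
\[
\|V-f\|^2\le2\langle f,(1-G)f\rangle\le4D/a^4 .
\]
Where $|\psi_j|\le a^{3/4}$ we have $|\nabla\chi|\le2a^{3/4}\sqrt\chi$, so Cauchy-Schwarz bounds the error by $ca^{-5/4}\sqrt{D\Phi_a}$. Elsewhere $|\nabla\chi|\le8a^{-3/4}\chi$ and $|V-f|\le ca^{-1/2}$, so the error is at most $ca^{-5/4}\Phi_a$.

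The mass term and $U$ contribute at most $ca^{-1/2}(\|\psi\|+\sqrt a)\le c(1+\Phi_a/a^2)$, by (\ref{L2}). Finally $|{\rm div}\,V|\le a^{-1}{\rm Tr}\,G\le c$. This proves the first bound.

For the second, a Gaussian integration gives
\[
\nu_a(e^{0.9R})\le\gamma(e^{0.9D})\le\prod_k\Big(1-\frac{0.9\,a^2}{a^2+k^2}\Big)^{-m}\le e^{ca}.\qquad\square
\]

Fix $M$ and put $\zeta(a)=\exp(0.9R-W-c_1a)$. By (\ref{Jar}), (\ref{Z}) and Lemma 4, we can choose the constant $c_1$ so that
\begin{equation}
\int_{a_-}^{a_{\rm end}}\tilde{\mathbb E}\,\zeta\,da=\int_{a_-}^{a_{\rm end}}\mathbb E\,e^Y\zeta\,da\le e^{-MA}.\label{zeta}
\end{equation}

\subsection{The interval from $a_-$ to $a_+$}

Write $W_+=W(a_+)$ and $X=\int_{a_-}^{a_+}\zeta\,da$. Since $\ln\zeta\le\zeta$, we have $0.9R\le W+c_1a+\zeta$. Lemma 4 turns this into
\begin{equation}
\Big|\frac{dW}{da}\Big|\le\frac3a(|W|+\zeta)+c .\label{Gron}
\end{equation}
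The interval has length $O(A^{3/4})$. By Gronwall's lemma, $X\le1$ therefore implies $|W_+|\le cA^{3/4}$.

The same reasoning gives (\ref{Gron}) with $W-W_+$ in place of $W$ and $e^{W_+}\zeta$ in place of $\zeta$. Integrating backwards from $a_+$, we find that $e^{W_+}X\le1$ also implies $|W_+|\le cA^{3/4}$.

Both exceptional events are controlled by (\ref{zeta}):
\[
\tilde{\mathbb P}(X>1)\le e^{-MA},\qquad
\tilde{\mathbb E}\big[e^{-W_+};\,X>e^{-W_+}\big]\le\tilde{\mathbb E}X\le e^{-MA}.
\]
Let ${\cal S}$ be the event that the field at $a_+$ has no zero and has ${\bf n}\in S$. Put $J=\tilde{\mathbb E}[e^{-W_+};{\cal S}]$. We have shown that
\[
\tilde{\mathbb P}({\cal S})\le e^{cA^{3/4}}J+e^{-MA},\qquad
J\le e^{cA^{3/4}}\tilde{\mathbb P}({\cal S})+e^{-MA}.
\]
By (\ref{Jar}) and Lemma 3(a), $J$ has the form (\ref{law}). By (\ref{Y}) and Pinsker's inequality, $|\mathbb P({\cal S})-\tilde{\mathbb P}({\cal S})|\le c\tau^{-1/2}\le e^{-MA}$. Taking $M\ge1+\min_SI$, we obtain
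\begin{equation}
\mathbb P({\cal S})=\exp\big[-A\min_SI+O(A^{3/4})\big].\label{atplus}
\end{equation}

\subsection{No phase slips after $a_+$}

It remains to show that the work grows more slowly than the barrier for the rest of the quench.

The stochastic integral in (\ref{Y}) has quadratic variation $q$. By the exponential martingale inequality, the probability that its modulus ever exceeds $1+\sqrt\tau\,q/2$ is at most $2e^{-\sqrt\tau}$. With (\ref{zeta}), this shows that, except with probability $2e^{-MA}$,
\begin{equation}
|Y|\le\ln a\ \text{ for all }a\ge a_-,\qquad\int e^Y\zeta\,da\le1 .\label{good}
\end{equation}
On this event (\ref{Gron}) holds with $e^Y\zeta$ in place of $\zeta$. Whenever $\psi_{\min}\ge0.9\sqrt a$, Lemma 4 lets us replace its coefficient $3$ by $5/4$, because $2/(1.81\times0.9)<5/4$.

Define the constant $\Lambda_1$ by $\Theta(0.91)\Lambda_1^{3/2}=3B$, and set
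\[
\ell(a)=1\quad(a_+\le a<\Lambda_1A),\qquad\ell(a)=0.9\sqrt a\quad(a\ge\Lambda_1A).
\]
Suppose that (\ref{good}) holds and that $\psi_{\min}\ge\ell$ on $[a_+,a)$. Gronwall's lemma gives $|W|\le cA$ up to $\Lambda_1A$, and $|W|\le cA(a/A)^{5/4}$ afterwards. In either case
\begin{equation}
W(a)-Y(a)\le a^{5/4}.\label{Wbound}
\end{equation}

Starting at $a_+$, take times with $t_{i+1}-t_i=a(t_i)^{-9}$. Write $a=a(t_i)$. Call the field at $t_i$ {\it bad} if $\psi_{\min}\le\ell(a(t_{i+1}))+2$, or if its H\"older norm $\|\psi\|_{C^{1/3}}$ exceeds $a$. We claim that
\begin{equation}
\mu_a(\text{bad})\le\tau^{-1}e^{-3a^{5/4}}.\label{bad}
\end{equation}
By (\ref{Z}) and Fernique's theorem, the H\"older condition has probability at most $e^{ca-a^2/c}$, which is negligible here. When $\ell(a(t_{i+1}))=1$, we use Lemma 3(b) with $y=3/\sqrt a$, together with
\[
Ba^{3/2}-\ln\tau\ge B\sqrt a\,(a-A)\ge\tfrac12B\omega\,a^{5/4}\qquad(a\ge a_+).
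\]
Otherwise we use Lemma 3(b) with $y=0.91$, for which $\Theta(y)a^{3/2}\ge2\ln\tau$. This proves (\ref{bad}).

By (\ref{Jar}), the probability that (\ref{Wbound}) holds and the field is bad is at most
\[
e^{a^{5/4}+cA}\mu_a(\text{bad})\le\tau^{-1}e^{-a^{5/4}}.
\]
There are $O(\tau a^9)$ grid times per unit of $a$. The sum over all of them is therefore at most $e^{-A^{5/4}/2}$.

Next we control the field between grid times. On a step of length $\theta=a^{-9}$, consider the noise term $\sqrt2\int_{t_i}^te^{(t-t')\partial_x^2}\Pi\,d\beta$. It is Gaussian, with variance at most $c\sqrt\theta$, and its increments have variance at most $c(|x-x'|+|t-t'|^{1/2})$. By Dudley's bound and Gaussian concentration,\cite{LS} its supremum exceeds $1$ with probability at most $e^{-a^{9/2}/c}$. The sum over the grid is again at most $e^{-A^{5/4}/2}$.

Suppose that this supremum is at most $1$ and that the field at $t_i$ is not bad. The heat flow moves the field by at most $ca\theta^{1/6}$. While $\|\psi(t)-\psi(t_i)\|_\infty\le2$, the remaining drift has norm at most $ca^3$. Since $\|e^{t\partial_x^2}\Pi u\|_\infty\le ct^{-1/4}\|u\|$, that drift moves the field by at most $ca^3\theta^{3/4}$. Both amounts tend to zero. The field thus moves by less than $2$, and $\psi_{\min}\ge\ell$ throughout the step.

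Outside the exceptional events we can now use induction on $i$. If $\psi_{\min}\ge\ell$ before $t_i$, then (\ref{Wbound}) holds at $t_i$. The field is therefore not bad, and $\psi_{\min}\ge\ell$ until $t_{i+1}$. We conclude that
\begin{equation}
\mathbb P\big(\psi_{\min}\ge1\text{ on }[a_+,a_{\rm end}]\big)\ge1-3e^{-MA}.\label{frozen}
\end{equation}

Finally let $K\to\infty$. The truncated processes converge in law, in the supremum norm on bounded time intervals, to the solution of (\ref{TDGL}). This is standard:\cite{SPDE} the initial fields and noise terms converge uniformly, the drift is locally Lipschitz, and the limit does not explode.

The event in (\ref{frozen}) is closed, and so is its intersection with ${\cal S}$. The event ${\cal S}$ itself is open. The lower bounds for the first two and the upper bound (\ref{atplus}) for the third therefore pass to the limit. No constant depends on $a_{\rm end}$, so we may let $a_{\rm end}\to\infty$. Winding numbers are constant while $\psi_{\min}>0$, and parts 2 and 3 of the Theorem follow. $\square$

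\section{SYMMETRIC JTJs}

We now evaluate the coefficient in (\ref{main}) for the coupling (\ref{U}) with $\delta=0$. In terms of $\varphi=\phi_1-\phi_2$ and $\phi_1+\phi_2$, the problem (\ref{I}) separates:
\[
I(n_1,n_2)=\frac{\pi^2(n_1+n_2)^2}{C}+\frac12{\cal E}_N(\lambda_J),\qquad\lambda_J=(2g)^{-1/2}.
\]
Here ${\cal E}_N(\lambda)$ is the least sine-Gordon energy $\int[\frac12\varphi'^2+u(\varphi)]$ at winding number $N$, with $u=\lambda^{-2}(1-\cos\varphi)$. In this model $\lambda_J$ does not depend on temperature, because the phase stiffness and the Josephson energy are both proportional to $a$.

The minimum is classical. For $\varepsilon>0$,
\[
\tfrac12\varphi'^2+u\ge|\varphi'|\sqrt{2(\varepsilon+u)}-\varepsilon .
\]
Equality holds for the fluxon chain $|\varphi'|=\sqrt{2(\varepsilon+u)}$, which for $N\ne0$ fits the ring at exactly one $\varepsilon$. Putting $\varepsilon=2(1-k^2)/(k\lambda)^2$ gives
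\begin{equation}
{\cal E}_N(\lambda)=\frac{4|N|}{\lambda k}\big[2{\bf E}(k)-(1-k^2){\bf K}(k)\big],\qquad C=2|N|\lambda k\,{\bf K}(k),\label{SG}
\end{equation}
with ${\bf K}$ and ${\bf E}$ the complete elliptic integrals.

We apply the Theorem with $S=\{n_1-n_2=N\}$. Since $n_1+n_2$ has the parity of $N$, we obtain (\ref{main}) with
\begin{equation}
I_N=\frac12{\cal E}_N(\lambda_J)+\begin{cases}\pi^2/C,&N\text{ odd},\\0,&N\text{ even}.\end{cases}\label{IN}
\end{equation}
The extra term is the cost of the common circulating current that must accompany an odd fluxon number. A theory of the phase difference alone misses it. For $C\ll\lambda_J$ we get $I_1\simeq2\pi^2/C$, which is the exact value for an isolated ring ($m=1$, $U=0$). For $C\gg\lambda_J$ we get $I_1\simeq4/\lambda_J+\pi^2/C$.

The exponent in (\ref{ZK}) is thus replaced by a quantity that tends slowly to zero:
\begin{equation}
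-\frac{\ln P_1}{\ln\tau}=\frac{I_1}{B^{2/3}}(\ln\tau)^{-1/3}+O\big((\ln\tau)^{-1/2}\big).\label{sigma}
\end{equation}

MRK state their prediction in terms of the spread $\Delta N$. The energy ${\cal E}_N$ is a supremum of affine functions of $|N|$ and vanishes at $N=0$, so ${\cal E}_N\ge|N|{\cal E}_1$. Since also ${\cal E}_1\ge2\pi^2/C$, we have $I_N\ge I_1$ for all $N\neq0$. A field that is not bad at $a_+$ has $|N|\le cA^3$. Hence, if the exceptional quenches of probability $O(e^{-MA})$ are left out, with $M>I_1$, then $\ln(\Delta N)^2=-AI_1+O(A^{3/4})$.

\section{NON-SYMMETRIC JTJs}

Now let the critical temperatures differ. For fixed $\delta>0$ the extra term in (\ref{U}) adds the same constant to every $e({\bf n})$. Equations (\ref{main}), (\ref{IN}) and (\ref{sigma}) are therefore unchanged. For a fixed device, the two exponents $1/4$ and $1/7$ give way to a single law.

In the samples of MRK the critical temperatures differ by $2\%$, which is far more than $\epsilon_G$. MRK treat the gap of the second electrode as constant while the first one orders. The corresponding idealisation here is a rigid second electrode, with a constant order parameter $\Psi_2>0$. Then
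\[
m=1,\qquad U=\tfrac g2|\psi_1-\Psi_2|^2,\qquad N=n_1 .
\]
This is the case $L=\sqrt g$, $b=\sqrt{g/A}\,\Psi_2$ of the Theorem. Uniformly for bounded $\Psi_2/\sqrt A$, it gives
\begin{equation}
\ln P_N=-A\,{\cal E}_N(\lambda_f)+O(A^{3/4}),\qquad\lambda_f=\big(\sqrt A/g\Psi_2\big)^{1/2},\label{rigid}
\end{equation}
where $\lambda_f$ is the Josephson length at $a=A$.

If the limit is taken at fixed $\lambda_f\ll C$, the leading term for one fluxon is close to $-8A/\lambda_f$. If it is taken at fixed $\Psi_2$, then $\lambda_f\to\infty$ and ${\cal E}_N\to2\pi^2N^2/C$. In both cases the decay is slower than every power of $\tau_Q$.

\section{EXISTING AND FUTURE EXPERIMENTS}

The following numbers are rough estimates and are not part of the Theorem. We take the values used by MRK: $\xi_0=100\,$nm, $\tau_0=0.15\,$ps, a width of $4\,\mu$m and $T_c=9.2\,$K. We assume a thickness of $100\,$nm and a thermodynamic critical field of $0.4\,\epsilon$ tesla. Then $\epsilon_G\approx5\times10^{-6}$, and $\tau_Q=1\,$s corresponds to $\tau\approx200$. The barrier at the causal time is only about $0.02\,k_BT_c$. Phase slips after that time should therefore not be neglected.

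However, the same numbers give $A\approx3$, where the error term in (\ref{main}) is not small. We do not claim to fit the existing data or to explain the measured\cite{M06} $\sigma\simeq1/2$. Indeed, (\ref{IN}) predicts fewer fluxons at stronger Josephson coupling, whereas the samples with larger critical currents trapped more.\cite{MRK,M06} Either those samples are outside the asymptotic regime, or effects absent from the model matter in them.

The model is one-dimensional and uniformly cooled. It omits the junction capacitance and magnetic fields, and it gives the two electrodes equal stiffness unless one of them is rigid. We have held $C$ fixed, so rings that grow with $\tau_Q$ are not covered.

Within these limits the result suggests a definite test. Thinner and narrower electrodes have larger $\epsilon_G$, and so reach larger $\tau$ at the same cooling rate. For such samples $\ln P_1$ should be asymptotically proportional to $(\ln\tau)^{2/3}$. The coefficient is fixed by the circumference and the Josephson length through (\ref{SG}) and (\ref{IN}), with no adjustable constant.

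\end{document}
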